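\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Data Migration with Cloning: How to Copy Many Items at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a storage system changes its layout, every data item has to be
copied from the disks that hold it to the disks that want it. A disk can
take part in one transfer per round, and it can pass on an item once it
has received it. The problem of {\em data migration with cloning} is to
finish in as few rounds as possible. Since 2006 the best known
approximation factor has been $6.5+o(1)$.

We lower this factor to $2+o(1)$, and we determine how large the
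destination sets can be if the factor is to tend to $1$. For $N$ disks
and at most $d$ destinations per item, our results are as follows.
\begin{itemize}
\item In polynomial time we find a schedule with
$2\,\OPT+O(\OPT^{5/6})$ rounds.
\item If $d=o(\OPT)$, we find one with $(1+o(1))\OPT$ rounds. The
condition is sharp: for every fixed $\delta>0$, instances with
$d\le\delta\cdot\OPT$ have no asymptotic approximation scheme unless
P${}={}$NP.
\item If disks may relay items that they do not want, we give an
approximation scheme for all $d$, with $(1+\eps)\OPT+O_\eps(\log N)$
rounds.
\end{itemize}
\end{abstract}

\section{Introduction}

A large storage system keeps many copies of its popular items, and it has
to make new copies whenever demand shifts. Suppose that there are $N$
{\em disks}, any two of which can communicate, and a collection of
{\em items} of equal size. Item $i$ is initially held by a nonempty set
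$S_i$ of {\em sources}. It is {\em wanted} by a nonempty set $D_i$ of
{\em destinations}, disjoint from $S_i$. A {\em transfer} copies one item
from a disk that holds it to a disk that wants it, and takes one round.
The transfers of a round must form a matching. We seek a schedule that
serves all destinations in the minimum number of rounds, $\OPT$.

A destination that has been served can in turn serve others, which is
called {\em cloning}. The number of copies of an item can therefore
double in every round, but only if the disks involved are not occupied
with other items. With a single item the problem is {\em broadcasting}.
With one source and one destination per item it is {\em edge coloring} of
multigraphs, and hence NP-hard~\cite{Holyer}. In general we must choose a
broadcast forest for every item and color all of these forests together,
respecting the order of the transfers in each.

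Two variants have also been studied. In the {\em full-duplex} model a
disk may send one item and receive another in the same round. In the
model with {\em bypass disks}, any disk may store and relay any item.
Unless we say otherwise, neither is allowed.

\paragraph{Related Work.}
Migration without cloning was studied by Coffman et al.~\cite{CGJL} and
by Hall et al.~\cite{Hall}, who also considered bypass disks. Without
cloning, asymptotically optimal schedules follow from multigraph edge
coloring; see Sanders and Steurer~\cite{SS}. For recent work on the sum
of completion times, see Rohwedder and Schnaars~\cite{RS}.

Khuller, Kim, and Wan~\cite{KKW} introduced the problem with cloning and
gave a $9.5$-approximation. Khuller, Kim, and Malekian~\cite{KKM}
improved the factor to $6.5+o(1)$. They also obtained $4+o(1)$ in the
full-duplex model, and $4.5$ with the aid of additional external disks.
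The case of one source per item generalizes gossiping and is known as
{\em multi-source multicast}. For this case the factor $3+o(1)$ is
achieved in~\cite{KKW2}, as is the factor $3$ with bypass disks. We know
of no later improvement of these bounds.

We borrow several tools. The choice of representatives inside the
destination sets (Section~\ref{sec:helpers}) is due to~\cite{KKW}. Our
rounding is iterated relaxation, as in Beck and Fiala~\cite{BF} and
Kir\'aly, Lau, and Singh~\cite{KLS}. Smoothing congestion by initial
delays goes back to Leighton, Maggs, and Rao~\cite{LMR}. Our reduction
turns a gap in coverage into a gap in total waiting time, as Feige,
Lov\'asz, and Tetali~\cite{FLT} do for min-sum set cover.

\paragraph{Intuition.}
If the order of the transfers is ignored, linear programming finds
forests of almost optimal total load. These forests may be very deep,
whereas shallow forests may put work on the wrong disks. We keep almost
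every edge chosen by the linear program, but cut the forests into shallow
pieces. A few {\em helper} disks supply the roots of the pieces, and the
pieces can then be pipelined with almost no loss.

What remains is to bring each item to its helpers. For an item with few
destinations this fits into the pipeline. An item with many destinations
can keep a disk busy for a constant fraction of the schedule, and the
order in which such items leave their sources hides a covering problem.
This accounts for both the factor $2$ and the hardness result. With
bypass disks the obstacle disappears, because an idle disk can work on
whichever item has already been released.

\subsection{Summary of Results}

Let $d=\max_i|D_i|$. We prove the following; Table~\ref{tab} compares the
bounds with earlier ones.
\begin{itemize}
\item If $d<\OPT$, a schedule with $\OPT+O(\OPT^{3/4}d^{1/4})$ rounds can
be found in polynomial time (Section~\ref{sec:small}).
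\item For every instance, a schedule with $2\,\OPT+O(\OPT^{5/6})$ rounds
can be found in polynomial time, and the same holds in the full-duplex
model (Section~\ref{sec:two}). On the other hand, the asymptotic factor
is bounded away from $1$ as soon as $d$ may be a constant fraction of
$\OPT$, even for multi-source multicast (Section~\ref{sec:hard}).
\item With bypass disks, a schedule with $(1+\eps)\OPT+O_\eps(\log N)$
rounds can be found in expected polynomial time for every fixed $\eps>0$
(Section~\ref{sec:bypass}).
\end{itemize}
Like the factor $6.5+o(1)$, all of our factors are asymptotic. We do not
determine the exact constant for general instances, which lies in
$(1,2]$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Version & Previous factor & New factor & Hardness\\
\hline\hline
General & $6.5+o(1)$ \cite{KKM} & $2+o(1)$ & $1+\Omega(1)$\\
One source per item & $3+o(1)$ \cite{KKW2} & $2+o(1)$ & $1+\Omega(1)$\\
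Full-duplex & $4+o(1)$ \cite{KKM} & $2+o(1)$ & {\em open}\\
\hline
$d=o(\OPT)$ & $6.5+o(1)$ \cite{KKM} & $1+o(1)$ & n/a\\
Bypass, $\log N=o(\OPT)$ & $3$ (one source per item) \cite{KKW2}
 & $1+\eps$ & n/a\\
\hline
\end{tabular}
\caption{Asymptotic approximation factors for data migration with cloning.}
\label{tab}
\end{table}

\subsection{Preliminaries}

Logarithms are to base $2$. Our constructions may send an item to a disk
that already holds it; such transfers can be deleted at the end. A
transfer from a disk to itself is always omitted.

A {\em delivery forest} of item $i$ is a forest, directed away from its
roots, that contains $D_i$, has its roots in $S_i$, and has no other node
in $S_i$. Without bypass disks, its non-root nodes are exactly $D_i$. In
any schedule, the first receipts of an item form a delivery forest.

We identify a multiset of transfers with the vector of its multiplicities
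on the unordered pairs of disks. For any nonnegative vector $y$ on the
pairs, let $\deg_y(v)$ be its total on the pairs containing $v$, and
$y(U)$ its total on the pairs inside $U$. The {\em fractional chromatic
index} is
\[
\chi^*(y)=\max\Big\{\max_v\deg_y(v),\
\max_{|U|\ge3\text{ odd}}\frac{2y(U)}{|U|-1}\Big\}.
\]
The transfers of a schedule with $T$ rounds have $\chi^*\le T$. The
linear constraints $\chi^*(y)\le T$ can be separated in polynomial
time~\cite{PR}. Conversely, we have the following result.

\begin{proposition}[Sanders and Steurer~\cite{SS}]\label{prop:color}
The edges of a multigraph can be partitioned into
$\chi^*+O(\sqrt{\chi^*})$ matchings in polynomial time.
\end{proposition}

We close the introduction with the form of iterated relaxation that we
need.

\begin{proposition}[cf.\ \cite{BF,KLS}]\label{prop:round}
Let $x$ lie in the base polytope of a matroid, and let $A$ be a
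nonnegative matrix whose column sums are at most $\alpha$. In polynomial
time one can find a base whose incidence vector $z$ satisfies
$Az\le Ax+2\alpha$ in every row.
\end{proposition}

\begin{proof}
Intersect the base polytope with the constraints $Az\le Ax$. Move to a
vertex $z$, and fix its integral coordinates permanently. Suppose that
$f>0$ coordinates are fractional. By uncrossing, the tight rank
constraints are spanned by those of a chain of sets. Each difference of
consecutive sets has an integral sum, so it contains either no fractional
coordinate or at least two. Hence the rank constraints give at most $f/2$
independent equations on the fractional coordinates, and at least $f/2$
rows of $A$ are still present.

The fractional columns have total weight at most $\alpha f$, so one of
these rows has weight at most $2\alpha$ on them. Discard this row and
repeat. Its value can grow by at most $2\alpha$ afterwards. Every
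iteration discards a row, so we end at an integral vertex.
\end{proof}

We mostly use partition matroids, where a base selects one option from
each of several lists.

\section{Small Destination Sets}\label{sec:small}

This section develops the tools for all three algorithms and applies them
to the case $d<\OPT$.

\subsection{Pipelining}

Odd sets are too numerous to serve as rows in
Proposition~\ref{prop:round}. It is enough to control degrees and pairs.

\begin{lemma}\label{lem:perturb}
Let $\chi^*(y)\le t$ and $a>0$. Suppose that $y'\ge0$ has degrees at most
$t+a$, and that $y'\le y+a$ on every pair. Then
$\chi^*(y')\le t+2a+2\sqrt{at}$.
\end{lemma}

\begin{proof}
Let $U$ have odd size $s\ge3$. The bound on pairs gives
$2y'(U)/(s-1)\le t+as$. The bound on degrees gives
$2y'(U)/(s-1)\le(t+a)s/(s-1)\le t+2t/s+2a$. Use the first if
$s\le\sqrt{t/a}$, and the second otherwise.
\end{proof}

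A {\em job with $\ell$ levels} is a set of transfers of one item, each
with a level in $\{1,\dots,\ell\}$. The sender of each transfer must
either hold the item beforehand, or receive it at a lower level of the
same job. The {\em size} of a job is its number of transfers.

\begin{lemma}\label{lem:pipe}
Consider jobs of size at most $J$ with $\ell$ levels, whose transfers
together have $\chi^*\le C$. In polynomial time they can be scheduled in
$C+C/\ell+O(J\ell^2+\ell\sqrt{JC})$ rounds.
\end{lemma}

\begin{proof}
Each job chooses a delay $j\in\{0,\dots,\ell^2-1\}$ and puts its
transfers of level $p$ into {\em slot} $j+p$. Start with the uniform
fractional choice. Every transfer then has weight at most $1/\ell^2$ in
every slot, so each slot has $\chi^*\le C/\ell^2$.

Apply Proposition~\ref{prop:round} with a row for each degree and each
pair in each slot. The column sums are at most $3J$. By
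Lemma~\ref{lem:perturb}, each slot now has
$\chi^*\le C/\ell^2+O(J+\sqrt{JC}/\ell)$, and by
Proposition~\ref{prop:color} the same bound holds for the number of
rounds it needs. Executing the $\ell^2+\ell-1$ slots in order respects
the levels and gives the claim.
\end{proof}

\subsection{Helpers}\label{sec:helpers}

From now on the integer $T$ is a guess for the length of the schedule. We
impose conditions on $T$ that can be tested in polynomial time and that
hold for every $T\ge\OPT$. The first is:
\begin{itemize}
\item[(A)] Every disk wants at most $T$ items.
\end{itemize}

\begin{lemma}[cf.\ \cite{KKW}]\label{lem:helpers}
Under (A), we can find in polynomial time sets $G_i\subseteq D_i$ of
{\em helpers} with the following properties. If $|D_i|<T$, then
$|G_i|=1$. The remaining sets have size $\lfloor|D_i|/T\rfloor$ and are
pairwise disjoint. For every disk $v$,
\begin{equation}\label{eq:helpers}
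\sum_{i:\,v\in G_i}|D_i|/|G_i|\le5T .
\end{equation}
\end{lemma}

\begin{proof}
By (A), any family of items has $|\bigcup D_i|\ge\sum|D_i|/T$. The
disjoint sets therefore exist by Hall's theorem, and they contribute at
most $2T$ to \eqref{eq:helpers}. Assign each item with $|D_i|<T$, as a
load of $|D_i|$, uniformly to its destinations. Every disk gets
fractional load at most $T$, and Proposition~\ref{prop:round} gives an
integral assignment with loads at most $3T$.
\end{proof}

If $k\le T$ and $|D_i|\ge k$, then $|D_i|/|G_i|\ge k$. Thus
\eqref{eq:helpers} yields:

\begin{corollary}\label{cor:share}
Let $k\le T$. Every disk is a helper for at most $5T/k$ items with
$|D_i|\ge k$. If each such item divides $O(|D_i|/k)$ tasks evenly among
its helpers, then every disk gets $O(T/k)$ tasks.
\end{corollary}

\subsection{Shallow Delivery Forests}\label{sec:shallow}

The delivery forests of item $i$ are the spanning trees of the complete
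graph on $S_i\cup D_i$ with $S_i$ contracted. A choice of one forest per
item is therefore a base of a direct sum of graphic matroids. Our second
condition is:
\begin{itemize}
\item[(B)] Some point of this base polytope, summed over the items, gives
a vector $y$ on the pairs with $\chi^*(y)\le T$.
\end{itemize}
Apply Proposition~\ref{prop:round} with a row for each degree and each
pair, so that $\alpha=3$. We obtain delivery forests $F_i$ whose union
has degrees at most $T+6$. By Lemma~\ref{lem:perturb}, it has
$\chi^*\le T+O(\sqrt T)$.

Fix integers $2\le k\le T$ and $K<T$. Call item $i$ {\em small} if
$|D_i|\le K$, and {\em large} otherwise. A small item has a single
helper. We restructure each $F_i$ in three steps.
\begin{enumerate}
\item Process the destinations from the leaves upward. The {\em piece} of
$v$ consists of $v$ and the pieces of its unmarked children. Mark $v$ if
its piece has at least $k$ nodes. The pieces of marked nodes are
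disjoint, so at most $|D_i|/k$ nodes get marked.
\item If $i$ is small and $|D_i|\ge k$, take an edge $(s,u)$ of $F_i$
with $s\in S_i$. Mark $u$, if it is not yet marked, and add a transfer
from $s$ to the helper. A transfer from a source to a helper that is
added for this purpose is called a {\em seed}.
\item Replace the edge entering each marked node by a transfer from a
helper, called a {\em feed}. Divide the feeds evenly among the helpers.
\end{enumerate}
Let $H$ be the resulting multiset of transfers.

\begin{lemma}\label{lem:shallow}
We have $\chi^*(H)\le T+O(\sqrt T+T/k)$, and every disk sends $O(T/k)$
feeds. The transfers of a small item form a job of size at most $K+1$
with $k+1$ levels.
\end{lemma}

\begin{proof}
Charge each seed and each feed to its helper. By
Corollary~\ref{cor:share}, no disk is charged more than $a=O(T/k)$ times.
At the other end of each new edge an old edge has been deleted; for a
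seed, this is $(s,u)$. Degrees therefore grow by at most $a$. A set $U$
gains at most $a|U|$ edges, so $\chi^*$ grows by at most $3a$.

For a small item, put the seed on level $1$ and the feeds on level $2$.
An old edge gets level $1$ if it leaves a source. It gets level $3$ if it
leaves a marked node, and otherwise the level after that of its parent
edge. The piece of an unmarked node has fewer than $k$ nodes, so any path
of old edges has at most $k-1$ edges. Hence no level exceeds $k+1$.
\end{proof}

This already yields our first result.

\begin{theorem}\label{thm:small}
If $d<\OPT$, a schedule with $\OPT+O(\OPT^{3/4}d^{1/4})$ rounds can be
computed in polynomial time.
\end{theorem}

\begin{proof}
Let $T$ be the least integer greater than $d$ that satisfies (A) and (B).
Then $T\le\OPT$. Take $K=d$ and $k=\lceil(T/d)^{1/4}\rceil$, so that all
items are small. By Lemmas~\ref{lem:shallow} and~\ref{lem:pipe}, the
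number of rounds is
\[
T+O\big(\sqrt T+T/k+dk^2+k\sqrt{dT}\big)=T+O(T^{3/4}d^{1/4}).\qedhere
\]
\end{proof}

\section{Arbitrary Destination Sets}

We now allow large items. We bring them to their helpers in a separate
phase of about $T$ rounds, after which their pieces can be pipelined
independently. We then show that some loss is unavoidable.

\subsection{Informing the Helpers}

In a schedule of length $T$, a transfer in round $t$ accounts for at most
$2^{T-t}$ new copies, namely the one it creates and all descendants of
that copy. Every new copy is accounted for by a transfer out of a source.
The indicator variables of these transfers show that every $T\ge\OPT$
satisfies our third condition:
\begin{itemize}
\item[(C)] There are numbers $x_{i,s,t}\ge0$, for $s\in S_i$ and
$1\le t\le T$, such that
\[
\sum_i x_{i,s,t}\le1\ \text{ for all }s,t,\qquad
\sum_{s,t}\min\{2^{T-t},|D_i|\}\,x_{i,s,t}\ge|D_i|\ \text{ for all }i .
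\]
\end{itemize}

\begin{lemma}\label{lem:seeds}
Under (C), we can find in polynomial time integers $1\le t_i\le T$ and
$c_i\ge1$ with $c_i2^{T-t_i}\ge|D_i|/(2T^2)$. We can also assign to each
item $i$ exactly $c_i$ pairs $(s,t)$, with $s\in S_i$ and $0\le t\le t_i$,
so that no pair is assigned twice.
\end{lemma}

\begin{proof}
Let $X_i(t)=\sum_s\sum_{t'\le t}x_{i,s,t'}$. By (C), $X_i(T)\ge1$. The
rounds $t$ with $X_i(t)<1-1/T$ contribute at most $(1-1/T)|D_i|$ to the
constraint of item $i$. Some other round $t_i$ therefore contributes at
least $|D_i|/T^2$, and so $X_i(t_i)2^{T-t_i}\ge|D_i|/T^2$. Let
$c_i=\lfloor X_i(t_i)+1/T\rfloor$. Then $c_i\ge1$ and
$c_i\ge X_i(t_i)/2$, which proves the first claim.

Now add a round $0$ with $x_{i,s,0}=\frac1T\sum_{t\ge1}x_{i,s,t}$. Every
pair still has total weight at most $1$. Item $i$ has weight at least
$X_i(t_i)+1/T\ge c_i$ on the pairs with $t\le t_i$. This is a fractional
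assignment of the required kind, so a maximum flow gives an integral one.
\end{proof}

We can afford to lose the factor $2T^2$, since $O(\log T)$ rounds of
doubling make up for it. However, a helper may also be a source that is
busy in almost every round. We therefore let each helper work only
briefly.

\begin{lemma}\label{lem:inform}
Assume (A) and (C), and let $K=k^2$. In polynomial time we can compute a
schedule of $T+O(T/k+k\log T)$ rounds that brings every large item to all
of its helpers.
\end{lemma}

\begin{proof}
For each large item, keep $\min\{c_i,|G_i|\}$ of its pairs $(s,t)$, and
turn them into seeds from $s$ to distinct helpers. By
Corollary~\ref{cor:share}, a disk receives at most
$a=\lfloor5T/k^2\rfloor$ seeds. Set
\[
h=T+\lceil\log(2T^2)\rceil,\quad r=\lceil\log(2h)\rceil,\quad
w=\lceil T/k\rceil,\quad w'=w+3a+2(r+1).
\]
Divide time into blocks of $w'$ rounds, numbered from $0$. The seed of
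the pair $(s,t)$ will be sent in block $\lfloor t/w\rfloor$.

We first fix the transfers between helpers. Item $i$ runs a cascade of
$h_i=h+1-t_i\le h$ rounds, starting at the end of block
$\lfloor t_i/w\rfloor$. Each seeded helper serves a new helper in each of
the first $r$ rounds. Every other helper does so in each of the $r$
rounds after it is served. The cascade stops early if all of $G_i$ is
served.

If it does not stop early, the helpers reached from one seed correspond
to the subsets of $\{1,\dots,h_i\}$ whose successive gaps, counted from
$0$, are at most $r$. Among them are all subsets that do not miss $r$
consecutive integers. Their number is at least
$2^{h_i}(1-h_i2^{-r})\ge2^{h_i-1}$. Since $c_i2^{h_i-1}\ge|D_i|$, the
cascade serves all of $G_i$. It ends by round
\[
t_i+w+(k+1)(w'-w)+h_i=T+O(T/k+k\log T).
\]
The sets $G_i$ with more than one element are disjoint. Thus the cascades
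do not conflict, and they occupy each disk for at most $r+1$ rounds.

It remains to place the seeds of each block. They form a multigraph with
out-degrees at most $w$ and in-degrees at most $a$. Any nonempty set of
its edges has average degree at most $2a$ on the disks it touches. It
therefore contains an edge that meets fewer than $w+3a$ other edges of
the set. Removing such edges one at a time and reversing the order, we
get a list in which each seed meets fewer than $w+3a$ earlier seeds. The
cascades rule out at most $2(r+1)$ further rounds for it. Hence the seeds
can be placed greedily in the $w'$ rounds of the block.
\end{proof}

\subsection{An Asymptotic 2-Approximation}\label{sec:two}

\begin{theorem}\label{thm:two}
For every instance, a schedule with $2\,\OPT+O(\OPT^{5/6})$ rounds can be
computed in polynomial time.
\end{theorem}

\begin{proof}
Let $T\ge5$ be the least integer that satisfies (A), (B), and (C), so
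that $T\le\max\{\OPT,5\}$. Take $k=\lceil T^{1/6}\rceil$ and $K=k^2<T$,
and construct $H$ as in Section~\ref{sec:shallow}. A marked node of a
large item is {\em crowded} if it has more than $k$ children in $F_i$.
The schedule has three phases.

In the first phase, all large items reach their helpers. By
Lemma~\ref{lem:inform}, this takes $T+O(T^{5/6})$ rounds.

In the second phase, we send the feeds that enter crowded nodes. A disk
is crowded for at most $(T+6)/k$ items, and it sends $O(T/k)$ feeds.
Greedy edge coloring therefore needs $O(T/k)$ rounds.

In the third phase, we divide the rest of $H$ into jobs. Each small item
is one job. A large item gives jobs of two kinds:
\begin{itemize}
\item For each unmarked child $u$ of a source or of a crowded node, we
take the edge entering $u$ and the edges of the piece of $u$.
\item For each marked node $v$ that is not crowded, we take the feed
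entering $v$ and the edges of the piece of $v$. These are at most
$1+k(k-1)$ transfers.
\end{itemize}
In both cases the first sender already holds the item. All jobs have size
at most $k^2+1$ and at most $k+1$ levels. By Lemmas~\ref{lem:shallow}
and~\ref{lem:pipe}, this phase takes
$T+O(T/k+k^4+k^2\sqrt T)=T+O(T^{5/6})$ rounds.
\end{proof}

\begin{corollary}
Theorems~\ref{thm:small} and~\ref{thm:two} also hold in the full-duplex
model.
\end{corollary}

\begin{proof}
Conditions (A) and (C) remain valid, and the first two phases need no
change. If $v$ wants $\beta_v$ items, its total in-degree in the delivery
forests is $\beta_v$. We replace the constraint in (B) by
$\deg_y(v)\le T+\beta_v$ for all $v$, so the rounded forests have
out-degrees at most $T+6$. The charging in Lemma~\ref{lem:shallow} bounds
the in-degrees and out-degrees of $H$ by $T+O(T/k)$. In
Lemma~\ref{lem:pipe} we take the in-degrees and out-degrees of each slot
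as rows, and we color the slots by K\H{o}nig's theorem.
\end{proof}

\subsection{Hardness of Approximation}\label{sec:hard}

Theorem~\ref{thm:small} gives the factor $1+o(1)$ whenever $d=o(\OPT)$.
This range cannot be enlarged.

\begin{theorem}\label{thm:hard}
For every $\delta>0$ there is an $\eps>0$ such that it is NP-hard to
distinguish $\OPT=T$ from $\OPT\ge(1+\eps)T$. This holds even if every
item has one source, $d\le\delta T$, and $T\ge\sqrt N$.
\end{theorem}

\begin{proof}
We start from bounded {\sc 3-Dimensional Matching}. There are disjoint
sets $X,Y,Z$ of size $n$ and a set of triples in $X\times Y\times Z$.
Each element $e$ lies in $b_e\in\{1,2,3\}$ triples. Petrank~\cite{Pet}
proved that, for some constant $\gamma>0$, it is NP-hard to distinguish
instances with $n$ disjoint triples from instances with at most
$(1-\gamma)n$ disjoint triples. We may assume that $n$ is large.

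Let $m=\lceil4/\delta\rceil$ and $T=16mn$. For each element $e$ and each
$j\in\{1,\dots,n\}$, put
\[
w_{e,j}=\Big\lfloor\frac{T-j-11m}{mb_e}\Big\rfloor,
\qquad\text{so that}\qquad 4n\le w_{e,j}\le16n .
\]
The instance consists of two identical halves. Each half contains:
\begin{itemize}
\item a {\em server} $s_x$ for every $x\in X$;
\item {\em hubs} $h_{e,1},\dots,h_{e,n}$ and {\em clients}
$c_{e,1},\dots,c_{e,16n}$ for every element $e$;
\item $m$ items of {\em type} $(\tau,j)$ for every triple $\tau=(x,y,z)$
and every $j$. Their source is $s_x$. For each $e\in\tau$, they are
wanted by $h_{e,j}$ and by the first $w_{e,j}$ clients of $e$.
\end{itemize}
A client wants $\beta\le3mn$ of these items. For each client in the first
half we add $T-\beta$ {\em filler} items, held only by this client and
wanted only by its twin in the second half. Every client must now take
part in $T$ transfers, so $\OPT\ge T$. Moreover, $N\le104n^2\le T^2$ and
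$d\le48n+3\le\delta T$.

Suppose first that there is a perfect matching. Call an item
{\em matched} if its triple is in the matching. For each $j$, the server
$s_x$ sends its at most $3m$ items with index $j$ to $h_{x,j}$ in rounds
$j,n+j,2n+j,\dots$, beginning with the $m$ matched ones. The hub passes
each matched item to the two other hubs that want it in the next two
rounds. A hub spends at most $5m$ rounds in this way.

In all its other rounds from $j+3$ to $3mn$, the hub $h_{e,j}$ delivers a
matched item to a client. To see that it can do so, let the hubs of $e$
choose their clients one after another. If $h_{e,j}$ holds $p$ matched
items, then $p\ge1$. It has made fewer than $pn$ deliveries if $p<m$, and
fewer than $3pn$ if $p=m$. At least $w_{e,j}-n\ge3n$ of its clients are
still free in this round, so one of them lacks one of the $p$ items. By
round $3mn$ the hub has thus made at least $3mn-j-7m$ deliveries.

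Next, the unmatched items are passed to the remaining hubs that want
them. These transfers form a bipartite multigraph with degrees at most
$4m$, so they take $4m$ rounds. The outstanding deliveries from hubs to
clients also form a bipartite multigraph. In it a client has degree at
most $3mn$, and $h_{e,j}$ has degree at most
\[
mb_ew_{e,j}-(3mn-j-7m)\le T-3mn-4m .
\]
By K\H{o}nig's theorem we finish by round $T$. We use the same schedule
in both halves. Twin clients are then free in the same $T-\beta$ rounds,
in which they exchange the filler items. Hence $\OPT=T$.

Suppose now that there are at most $(1-\gamma)n$ disjoint triples, and
consider a schedule with $R$ rounds. An item is {\em released} when it
first leaves its server. For a hub $h$, let $\rho_h$ be the first round
in which an item wanted by $h$ is released. The hub is idle before that
round.

Fix one half, and let $A(t)$ count its hubs with $\rho_h\le t$. At most
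$n$ items are released per round, so $A$ grows by at most $3n$ per round.
Any $g$ triples cover at most $2g+(1-\gamma)n$ elements, because the
triples that add three new elements, in any fixed order, are disjoint. At
most $n^2$ items are released by round $n$. Summing over $j$, we get
$A(n)\le(3-\gamma)n^2$. The half has $3n^2$ hubs, and therefore
\begin{align*}
\sum_h(\rho_h-1)=\sum_{t\ge1}\big(3n^2-A(t)\big)
&\ge\sum_{t=1}^{n-1}3n(n-t)+\sum_{u\ge0}\max\{\gamma n^2-3nu,0\}\\
&\ge\tfrac32n^2(n-1)+\tfrac16\gamma^2n^3 .
\end{align*}

We compare this idle time with the work to be done. Every transfer
occupies two disks for one round. Charge a filler transfer to its two
clients. Charge the delivery of an item of type $(\tau,j)$ to a client of
$e$ once to that client and once to $h_{e,j}$, no matter who sends it.
Each client is charged $T$ times, and $h_{e,j}$ is charged
$mb_ew_{e,j}\ge T-j-14m$ times. There are $2n$ servers, and the indices
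$j$ of the hubs of both halves sum to $3n^2(n+1)$. Consequently
\[
RN-3n^2(n-1)-\tfrac13\gamma^2n^3\ \ge\ T(N-2n)-3n^2(n+1)-84mn^2 .
\]
As $N\le104n^2$, it follows that $R\ge T+\gamma^2n/312-O(m)$. For large
$n$ this is at least $(1+\eps)T$ with $\eps=\gamma^2/(5000m)$.
\end{proof}

\section{Migration with Bypass Disks}\label{sec:bypass}

In this section every disk may relay every item, and $\OPT$ is the
optimum in this model. We first set up a linear program in which the work
of forwarding is pooled over all large items. We then release these items
in a few batches.

Fix an integer $q\ge2$, and let $Q=q^2$. An item is now {\em small} if
$|D_i|<Q$, and {\em large} otherwise. Let $W$ be the sum of $|D_i|$ over
the large items, so that there are at most $W/Q$ large items. Let
$\beta_v$ be the number of large items wanted by $v$. The constants in
$O(\cdot)$ do not depend on $q$.

\subsection{A Linear Program}

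The variables describe the following probability distributions:
\begin{itemize}
\item for each small item, a distribution on its delivery forests with at
most $2Q^2$ edges; we let $y$ be the expected vector of the union of
these forests;
\item for each large item $i$, a distribution $z_i$ on $S_i$;
\item one distribution $p$ on the disks.
\end{itemize}
For fixed $q$ there are polynomially many variables. The constraints are
\begin{equation}\label{eq:lp}
\chi^*(y)\le T+5T/q,\qquad
\deg_y(v)+\sum_i z_{i,v}+\beta_v+p_vW\le T+2T/Q\quad\text{for all }v .
\end{equation}

\begin{lemma}\label{lem:lp}
If $T\ge\OPT$, then \eqref{eq:lp} is feasible.
\end{lemma}

\begin{proof}
Take the delivery forests of an optimal schedule, and prune them until
all leaves are destinations. Consider a small item. Call a node of its
forest {\em essential} if it is a source, is a destination, or has at
least two children. Fewer than $2Q$ essential nodes are not sources. The
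forest therefore consists of fewer than $2Q$ paths between essential
nodes.

If such a path from $u$ to $v$ has at least $Q$ inner nodes, replace it
by $u\to b\to v$, where $b$ is a uniformly random inner node. The forest
now has at most $2Q^2$ edges, and no degree has grown. Over all small
items, a disk is an end of at most $T$ paths. The expected multiplicity
of a pair thus grows by at most $2T/Q$, and Lemma~\ref{lem:perturb} gives
the first constraint.

For each large item $i$, let $z_i$ select the sender of one transfer out
of $S_i$. Let $f_v$ count the other transfers of large items that $v$
sends. Then $\sum_vf_v\ge W-W/Q$. Taking $p$ proportional to $f$ (or
arbitrary if $W=0$), we get $p_vW\le f_v+2T/Q$. The second constraint
follows, since $v$ takes part in at most $T$ transfers.
\end{proof}

\subsection{Approximation Scheme}

Let $T_0=\lceil\kappa\log N\rceil$, where $\kappa$ is sufficiently large
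in terms of $q$. Let $T\ge T_0$ be the least integer for which (A) holds
and \eqref{eq:lp} is feasible, and fix a solution. Choose helpers by
Lemma~\ref{lem:helpers}.

We begin by broadcasting the $Q$ large items with the most destinations
(all large items, if there are fewer), one after another. Each takes at
most $\lceil\log N\rceil$ rounds. Every remaining large item has
$|D_i|\le W/Q$.

\begin{lemma}\label{lem:batch}
In expected polynomial time, the remaining large items can be partitioned
into batches $B_1,\dots,B_q$ such that, for all $j$ and $v$,
\[
\sum_{i\in B_j}|D_i|\le\frac Wq+\frac WQ,\qquad
|\{i\in B_j:v\in D_i\}|\le\frac{\beta_v}q+\frac TQ,\qquad
\sum_{i\in B_j}z_{i,v}\le\frac1q\sum_iz_{i,v}+\frac TQ .
\]
\end{lemma}

\begin{proof}
Sort the items by nonincreasing $|D_i|$, and cut the list into groups of
$q$, the last of which may be shorter. Distribute each group over
distinct batches by an independent random cyclic shift. An item outside
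the first group is no larger than the average of the preceding group.
This proves the first inequality.

Each of the other $2qN$ left-hand sides is a sum of independent variables
in $[0,1]$, one per group, with mean at most $T$. By Bernstein's
inequality, it exceeds its mean by more than $T/Q$ with probability at
most $\exp(-T/(3Q^2))$. Since $T\ge T_0$, all inequalities hold with
probability at least $1/2$. We repeat until they do.
\end{proof}

For each item in a batch, cut $D_i$ into {\em chunks} of at least $Q$ and
fewer than $2Q$ disks. Divide the chunks evenly among the helpers. A
chunk is served by a job in which its helper sends the item to a
{\em relay} disk, and the relay sends it to every disk of the chunk.

The schedule consists of stages $0,1,\dots,q$. For each item of $B_j$,
stage $j-1$ contains one seed to a fixed helper, and stage $j$ contains
the jobs of its chunks. Between these two stages, the item spreads to all
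of its helpers by doubling. This takes $\lceil\log N\rceil$ rounds for
the whole batch, because helper sets with more than one element are
disjoint. Each small item is a single job in one of the stages
$1,\dots,q$. We still have to choose the source of each seed, the relay
of each chunk, and the forest and stage of each small item.

\begin{lemma}\label{lem:stage}
These choices can be made in polynomial time so that every stage has
$\chi^*\le T/q+O(T/q^{3/2})$.
\end{lemma}

\begin{proof}
First choose fractionally: sources according to $z_i$, relays according
to $p$, forests according to the linear program, and stages uniformly.
Fix a stage. By Corollary~\ref{cor:share}, each disk takes part in
$O(T/Q)$ transfers in its role as a helper. Since $p_vW=O(T)$,
Lemma~\ref{lem:batch} bounds the load of $v$ as a relay by
\[
p_v\,(W/q+W/Q)(1+1/Q)=p_vW/q+O(T/Q).
\]
The other two inequalities of that lemma and \eqref{eq:lp} now show that
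all degrees are at most $T/q+O(T/Q)$.

On a pair $\{u,v\}$, the small items contribute at most $y_{uv}/q$, and
transfers to or from helpers contribute $O(T/Q)$. Transfers from relays
contribute at most $p_u+p_v$ per large item, and hence at most
$(p_u+p_v)W/Q=O(T/Q)$ in all.

Apply Proposition~\ref{prop:round} with a row for each degree and each
pair in each stage. The column sums are at most $6Q^2$, so each row grows
by at most $12Q^2\le T/Q$. The claim follows from
Lemma~\ref{lem:perturb}, applied to $y/q$ with $t=T/q+5T/Q$ and
$a=O(T/Q)$.
\end{proof}

Putting the stages together gives the result of this section.

\begin{theorem}\label{thm:bypass}
With bypass disks, for every fixed $\eps>0$ a schedule with
$(1+\eps)\OPT+O_\eps(\log N)$ rounds can be computed in expected
polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:pipe} to each stage with $J=\ell=2Q^2$. By
Lemma~\ref{lem:stage}, and since $T\ge T_0$, a stage takes
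$T/q+O(T/q^{3/2})$ rounds. The length of the whole schedule is at most
\[
(q+1)\big(T/q+O(T/q^{3/2})\big)+(Q+q)\lceil\log N\rceil
=\big(1+O(q^{-1/2})\big)T .
\]
By Lemma~\ref{lem:lp}, $T\le\max\{\OPT,T_0\}$. It remains to take
$q=\Theta(1/\eps^2)$.
\end{proof}

The instances of Theorem~\ref{thm:hard} have $T\ge\sqrt N$. Without
bypass disks, such a guarantee is therefore impossible unless
P${}={}$NP.

\section{Conclusion}

We have reduced the asymptotic approximation factor for data migration
with cloning from $6.5$ to $2$. The factor drops to $1$ when $d=o(\OPT)$,
and it stays above $1$ when $d$ may be any fixed fraction of $\OPT$. With
bypass disks there is an approximation scheme as soon as $\OPT$ is large
compared with $\log N$. The following questions remain open.
\begin{enumerate}
\item What is the best asymptotic factor for general instances? To get
below $2$ with our method, one would have to overlap the first and third
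phases.
\item Is the additive term in Theorem~\ref{thm:bypass} bound to grow with
$N$?
\item What is the best factor when $\OPT$ is a small constant?
\item Do the results extend to disks with limited spare storage, or to
disks that can take part in several transfers at once?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems.
{\em Discrete Appl. Math.} 3, 1981.
\bibitem{CGJL} E.~G. Coffman, M.~R. Garey, D.~S. Johnson, and A.~S.
LaPaugh. Scheduling file transfers. {\em SIAM J. Comput.} 14, 1985.
\bibitem{FLT} U.~Feige, L.~Lov\'asz, and P.~Tetali. Approximating min sum
set cover. {\em Algorithmica} 40, 2004.
\bibitem{Hall} J.~Hall, J.~Hartline, A.~R. Karlin, J.~Saia, and
J.~Wilkes. On algorithms for efficient data migration. In
{\em Proc. SODA}, 2001.
\bibitem{Holyer} I.~Holyer. The NP-completeness of edge-coloring.
{\em SIAM J. Comput.} 10, 1981.
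\bibitem{KKM} S.~Khuller, Y.-A. Kim, and A.~Malekian. Improved
approximation algorithms for data migration. {\em Algorithmica} 63, 2012.
Preliminary version in {\em Proc. APPROX}, 2006.
\bibitem{KKW} S.~Khuller, Y.-A. Kim, and Y.-C. Wan. Algorithms for data
migration with cloning. {\em SIAM J. Comput.} 33, 2004.
\bibitem{KKW2} S.~Khuller, Y.-A. Kim, and Y.-C. Wan. On generalized
gossiping and broadcasting. {\em J. Algorithms} 59, 2006.
\bibitem{KLS} T.~Kir\'aly, L.~C. Lau, and M.~Singh. Degree bounded
matroids and submodular flows. {\em Combinatorica} 32, 2012.
\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing
and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps.
{\em Combinatorica} 14, 1994.
\bibitem{PR} M.~W. Padberg and M.~R. Rao. Odd minimum cut-sets and
$b$-matchings. {\em Math. Oper. Res.} 7, 1982.
\bibitem{Pet} E.~Petrank. The hardness of approximation: gap location.
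{\em Comput. Complexity} 4, 1994.
\bibitem{RS} L.~Rohwedder and L.~Schnaars. Graph scheduling with group
completion times. arXiv:2606.31530, 2026.
\bibitem{SS} P.~Sanders and D.~Steurer. An asymptotic approximation
scheme for multigraph edge coloring. {\em ACM Trans. Algorithms} 4, 2008.
\end{thebibliography}
\end{document}
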